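\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\us}{\underline\sigma}
\newcommand{\os}{\overline\sigma}
\newcommand{\hs}{\hat\sigma}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}

\title[]{On sub-hedging American options under volatility uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sub-hedging price of an American option with convex payoff in continuous time, when the volatility of the stock is only known to lie in a band and European options of all strikes and maturities can be held statically. Although the calibrated models are not stable under pasting, the sup over exercise times and the inf over models can be exchanged. There is a saddle point in which the holder exercises at a hitting time, and its value is the maximum of an explicit functional over auxiliary local volatilities. Letting the band grow, we obtain the lowest American price over all calibrated martingales, and show that continuity of the paths does not raise it. For the put, the local volatility model is never the cheapest one, unless it calls for immediate exercise. For a Black--Scholes surface with ordinary parameters, there are continuous calibrated models in which the early exercise premium is below $10^{-23}$ times the strike.
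\end{abstract}

\section{Introduction}

We consider the buyer of an American option who trades the stock dynamically and European options statically, and who does not know the volatility. Bayraktar, Huang and Zhou \cite{BHZ} showed in discrete time that her price is $\sup_\tau\inf_Q E_Q[\Phi_\tau]$, where $Q$ runs over the calibrated martingale measures. They asked whether this equals the lowest model price $\inf_Q\sup_\tau E_Q[\Phi_\tau]$, and gave an example in which it does not. The obstacle is that calibration destroys stability under pasting, on which the theory without static positions rests (see e.g.\ \cite{BY,NZ}). Bayraktar and Zhou \cite{BZ1,BZ2} recovered the exchange by letting the option be exercised in fractions. The seller's problem is better understood: see \cite{HN,ADOT,HNor}, and \cite{GO} for continuous time with volatility constraints.

The closest earlier work is by Misirpashayev \cite{Mis}, who extends a two-date bound of Piterbarg. For finitely many exercise dates, given marginals, convex payoffs and no restriction on the martingale, he proves that there is a saddle point with an ordinary stopping rule, and he represents its value through convex majorants of the payoffs. His proof relies on the shadow measures of \cite{BJ}, which describe unconstrained martingale transports. He lists continuous exercise among the directions for future work.

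In this paper, we solve the buyer's problem with continuous exercise in the uncertain volatility framework of \cite{ALP,Lyons}, calibrated to the whole surface of European prices. The volatility may be any adapted process in a band that depends on time and price, so calibrated stochastic volatility models are included as long as they respect the band.

In the first part of the paper, we prove the sub-hedging duality, the exchange of sup and inf, and the existence of a saddle point (Theorem~\ref{main}). The optimal behavior of the holder has a simple description. She chooses an auxiliary local volatility $\tilde\sigma$ in the band, exercises and delta-hedges as in that model, and insures herself against the error with a weighted variance swap built from the European options. Her price is
\begin{equation}\label{intro}
\max_{\tilde\sigma}\left\{v(0,s_0)-\frac12\iint_{\{v>\Phi\}}\frac{(\os^2-\hs^2)(\tilde\sigma^2-\us^2)}{\os^2-\us^2}\,x^2\,\partial_{xx}v\;p\,dx\,dt\right\}.
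\end{equation}
Here $[\us,\os]$ is the band, $\hs$ and $p$ are the local volatility and the density implied by the surface, and $v$ is the value function for $\tilde\sigma$, in a weak sense explained below. As in \cite{Mis}, the proof passes through fractional exercise and then returns to ordinary stopping times, but the return is by a different mechanism. We show that, for a holder of $N$ copies of the option and an \emph{arbitrary} static position, the marginal value of each copy solves a linear stopping problem and is therefore convex. The cost of the static position can then be divided among the copies. That linear one-dimensional pricing equations preserve convexity is classical \cite{BGW,EJS,Hobson}.

In the second part, we compare this price with those of other classes of models. Letting the band grow gives the continuous time counterpart of the value formula and minimax equality of \cite{Mis}. It also shows that models with volatility at most $M$ come within $O(M^{-2})$ of the lowest price over all martingales, including those with jumps (Theorem~\ref{free}). Next, Dupire's model \cite{Dupire} does not give the lowest price of the put, however narrow the band (Theorem~\ref{lv}). An analogous question for options on variance was answered by a counterexample in \cite{BFS}. Finally, we show that a Black--Scholes surface may force almost no early exercise premium (Theorem~\ref{bs}).

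Our results need one stock, convex payoffs, and all strikes and maturities. The optimal model and exercise region are obtained by compactness and are not in closed form. The hedging portfolios we construct are $\eps$-optimal.

Section 2 contains the duality and the construction of the hedge. In Section 3 we complete the proof of the duality by discretizing the market. Section 4 contains the comparisons. Two approximation arguments are left to the appendix.

\subsection{Notation}
Fix $T,s_0>0$ and put $\Sigma:=(0,T)\times(0,\infty)$. The discounted stock price $S$ is the canonical process on $C([0,T];(0,\infty))$, and $\cT$ is the set of $[0,T]$-valued stopping times of its raw filtration. We are given bounded continuous functions $0\le\us<\os$ on $[0,T]\times(0,\infty)$. Let $\cM$ be the set of laws under which $S$ is a martingale starting from $s_0$ with
$$d\langle S\rangle_t=\sigma_t^2S_t^2\,dt,\qquad \us(t,S_t)\le\sigma_t\le\os(t,S_t).$$
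A property holds $\cM$-q.s.\ if it holds a.s.\ under every $Q\in\cM$.

European prices are described by probability measures $(\mu_t)_{0\le t\le T}$ on $(0,\infty)$ with mean $s_0$, where $\mu_0=\delta_{s_0}$. We write $\mu_t(f)=\int f\,d\mu_t$ and $C(t,k)=\int(x-k)^+\mu_t(dx)$. The calibrated models are
$$\cQ:=\{Q\in\cM:\ S_t\text{ has law }\mu_t\text{ under $Q$ for all }t\}.$$
Fix $\ell_-\le\ell_+$, and let $\cC$ be the set of convex functions on $(0,\infty)$ with slopes in $[\ell_-,\ell_+]$. We make the following standing assumption.

\begin{assumption}\label{ass}
(i) For $t>0$ the measure $\mu_t$ has a density $p(t,\cdot)$, and $p$ is continuous and strictly positive on $(0,T]\times(0,\infty)$. There is a continuous function $\hs$ on this set, with $\us\le\hs\le\os$, such that
\begin{equation}\label{dupire}
C(t,k)=(s_0-k)^++\frac12\int_0^t\hs^2(s,k)\,k^2p(s,k)\,ds.
\end{equation}
(ii) The discounted payoff $\Phi:[0,T]\times(0,\infty)\to\mathbb R$ is continuous, and $\Phi(t,\cdot)\in\cC$ for all $t$.
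\end{assumption}

We write $\Phi_\tau$ for $\Phi(\tau,S_\tau)$ and fix an affine function $\bar\Phi(x)$ that dominates $\Phi$. For the put we have $\Phi(t,x)=(K_t-x)^+$ with $K_t=Ke^{-rt}$, and we take $[\ell_-,\ell_+]=[-1,0]$ and $\bar\Phi=K$.

A static position is a claim
$$g=\sum_{i=1}^kg_i(S_{t_i})+\int_0^Tf(t,S_t)\,dt,$$
where the $g_i$ are Lipschitz and $f$ is continuous with linear growth. Its price is $\mu(g):=\sum_i\mu_{t_i}(g_i)+\int_0^T\mu_t(f(t,\cdot))\,dt$. A trading strategy is a bounded progressively measurable process $H$, and $(H\cdot S)_T=\int_0^TH\,dS$. We use $\|\cdot\|$ for the sup norm and $L$ for constants that may change from line to line.

\section{Sub-hedging duality}

We define the sub-hedging price of one indivisible American option as
$$\underline\pi(\Phi):=\sup\big\{z:\ \exists(H,\tau,g)\text{ with $\tau\in\cT$ s.t. }\Phi_\tau+(H\cdot S)_T+g-\mu(g)\ge z,\ \cM\text{-q.s.}\big\}.$$
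Let $\cV_0$ be the set of continuous functions $v$ on $[0,T]\times(0,\infty)$ that are nonincreasing in $t$ and satisfy
$$v(t,\cdot)\in\cC,\qquad\Phi\le v\le\bar\Phi,\qquad v(T,\cdot)=\Phi(T,\cdot).$$
For $v\in\cV_0$, the distributions $-\partial_tv$ and $\partial_{xx}v$ are nonnegative Radon measures on $\Sigma$. Define
$$\lambda_v:=-\partial_tv-\tfrac12\us^2x^2\partial_{xx}v,\qquad\eta_v:=\partial_tv+\tfrac12\os^2x^2\partial_{xx}v,$$
$$O_v:=\{(t,x)\in\Sigma:\ v>\Phi\},\qquad\tau_v:=\inf\{t\ge0:\ v(t,S_t)=\Phi(t,S_t)\}.$$
Let $\cV$ be the set of $v\in\cV_0$ with $\lambda_v\ge0$ and $\eta_v\ge0$ on $O_v$. For $v\in\cV$ put
$$D(v):=v(0,s_0)-\int_{O_v}w\,p\,d\lambda_v,\qquad\text{where}\quad w:=\frac{\os^2-\hs^2}{\os^2-\us^2}.$$
By the Radon--Nikodym theorem, the two sign conditions say that $\partial_tv+\frac12\tilde\sigma^2x^2\partial_{xx}v=0$ on $O_v$ for some Borel function $\tilde\sigma$ in the band. Thus $D(v)$ is the expression in \eqref{intro}.

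The following is our main result.

\begin{theorem}\label{main}
Under Assumption~\ref{ass}, the set $\cQ$ is nonempty and
\begin{equation}\label{dual}
\underline\pi(\Phi)=\max_{\tau\in\cT}\inf_{Q\in\cQ}E_Q[\Phi_\tau]=\min_{Q\in\cQ}\sup_{\tau\in\cT}E_Q[\Phi_\tau]=\max_{v\in\cV}D(v).
\end{equation}
Moreover, if $Q^*$ attains the minimum and $v$ attains the last maximum, then
\begin{equation}\label{saddle}
E_{Q^*}[\Phi_\tau]\le\underline\pi(\Phi)\le E_Q[\Phi_{\tau_v}],\qquad\forall\tau\in\cT,\ Q\in\cQ.
\end{equation}
\end{theorem}

\begin{remark}
For the put, $v(t,x)+x$ is nondecreasing in $x$. Hence $\{x:v(t,x)=K_t-x\}$ is an interval $(0,b(t)]$, possibly empty. At all other contact points the payoff is zero. So exercising when $S_t$ first falls to the deterministic boundary $b(t)$, and at $T$ otherwise, earns at least $\underline\pi(\Phi)$ on average in every calibrated model.
\end{remark}

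The hedge uses the well-known replication of weighted variance by European options (see e.g.\ \cite{CM}).

\begin{lemma}\label{strip}
For $\psi\in C_c(\Sigma)$ and $\eps>0$ there exists $(H,g)$ such that
$$\Big|(H\cdot S)_T+g-\int_0^T\psi(t,S_t)\sigma_t^2\,dt\Big|\le\eps\quad\cM\text{-q.s.},\qquad\Big|\mu(g)-\iint\psi\hs^2p\Big|\le\eps.$$
In particular, $E_Q\int_0^T\psi(t,S_t)\sigma_t^2dt=\iint\psi\hs^2p$ for all $Q\in\cQ$.
\end{lemma}
\begin{proof}
Since $\sigma_t$ and $\hs$ are bounded, we may assume that $\psi$ is smooth. Let $\Psi(t,x)=2\int(x-k)^+\psi(t,k)k^{-2}dk$. By It\^o's formula,
$$\int_0^T\psi\sigma_t^2\,dt=-\int_0^T\partial_t\Psi\,dt-\int_0^T\partial_x\Psi\,dS.$$
The first term on the right is a static position. Its price is $-2\iint C\,\partial_t\psi\,k^{-2}$, which equals $\iint\psi\hs^2p$ by \eqref{dupire}.
\end{proof}

\begin{proposition}\label{hedge}
For $v\in\cV$ we have $\underline\pi(\Phi)\ge D(v)$, and $E_Q[\Phi_{\tau_v}]\ge D(v)$ for all $Q\in\cQ$.
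\end{proposition}
\begin{proof}
If $v(0,s_0)=\Phi(0,s_0)$, then $\tau_v=0$ and both claims are clear. So assume $v(0,s_0)>\Phi(0,s_0)$.

\textbf{Step 1}: For small $\eps>0$ let
$$\tau^\eps:=\inf\{t\ge\eps:\ v(t,S_t)\le\Phi(t,S_t)+\eps\ \text{ or }\ S_t\notin(\eps,1/\eps)\}.$$
The set $B_\eps:=\{t\ge\eps,\ \eps\le x\le1/\eps,\ v\ge\Phi+\eps\}$ is a compact subset of $O_v$. Take $\chi\in C_c(O_v)$ with $0\le\chi\le1$ and $\chi=1$ on $B_\eps$. Let $v^\kappa,\lambda^\kappa,\eta^\kappa$ be the convolutions of $v,\lambda_v,\eta_v$ with a nonnegative mollifier of small radius $\kappa$. On the support of $\chi$ we have $\lambda^\kappa,\eta^\kappa\ge0$. Since $\partial_{xx}v\ge0$ and the coefficients are continuous, we also have there
$$|\lambda_{v^\kappa}-\lambda^\kappa|\vee|\eta_{v^\kappa}-\eta^\kappa|\le\rho(\kappa)\,\partial_{xx}v^\kappa,\qquad2|v^\kappa-v|\le\rho(\kappa),$$
for some $\rho(\kappa)\to0$. Put $\alpha_t:=(\os^2-\sigma_t^2)/(\os^2-\us^2)\in[0,1]$. Here and below, functions inside time integrals are evaluated at $(t,S_t)$. The drift of $v^\kappa(t,S_t)$ is $(1-\alpha_t)\eta_{v^\kappa}-\alpha_t\lambda_{v^\kappa}$. Hence, $\cM$-q.s.,
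\begin{equation}\label{ito}
v(\tau^\eps,S_{\tau^\eps})-v(\eps,S_\eps)-\int_\eps^{\tau^\eps}\partial_xv^\kappa\,dS+Y^\kappa\ge R^\kappa-\rho(\kappa),
\end{equation}
where
$$Y^\kappa:=\int_0^T\chi\big(\alpha_t\lambda^\kappa+\rho(\kappa)\partial_{xx}v^\kappa\big)dt,\qquad R^\kappa:=\int_\eps^{\tau^\eps}(1-\alpha_t)\eta^\kappa dt+\int_{\tau^\eps}^T\chi\alpha_t\lambda^\kappa dt\ge0.$$
Because $\alpha_t$ is affine in $\sigma_t^2$, Lemma~\ref{strip} shows that $Y^\kappa$ can be replicated with arbitrarily small error at the price
$$y^\kappa:=\iint\chi\big(w\lambda^\kappa+\rho(\kappa)\partial_{xx}v^\kappa\big)p.$$
As $\kappa\to0$, we have $y^\kappa\to\int\chi wp\,d\lambda_v\le v(0,s_0)-D(v)$.

\textbf{Step 2}: Let $Q\in\cQ$. Taking expectations in \eqref{ito}, we get
\begin{equation}\label{slack}
E_Q[v(\tau^\eps,S_{\tau^\eps})]\ge D(v)+\mu_\eps(v(\eps,\cdot))-v(0,s_0)+\limsup_{\kappa\to0}E_Q[R^\kappa].
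\end{equation}
As $\eps\to0$, we have $\mu_\eps(v(\eps,\cdot))\to v(0,s_0)$, and $\tau^\eps\to\tau_v$ on every path starting from $s_0$. Dominated convergence gives $E_Q[\Phi_{\tau_v}]\ge D(v)$.

\textbf{Step 3}: The convex function $q_\eps(x):=4(x-1/(2\eps))^++2(2-x/\eps)^+$ dominates $1+x$ outside $(\eps,1/\eps)$, and $\mu_T(q_\eps)\to0$. Since $v-\Phi\le L(1+x)$,
\begin{equation}\label{exit}
v(\tau^\eps,S_{\tau^\eps})\le\Phi_{\tau^\eps}+\eps+Lq_\eps(S_{\tau^\eps})\le\Phi_{\tau^\eps}+\eps+Lq_\eps(S_T)-Lq_\eps'(S_{\tau^\eps})(S_T-S_{\tau^\eps}).
\end{equation}
Let the holder exercise at $\tau^\eps$, hold $Lq_\eps(S_T)-v(\eps,S_\eps)$ and the replication of $Y^\kappa$, and trade as in \eqref{ito} and \eqref{exit}. This shows that
$$\underline\pi(\Phi)\ge\mu_\eps(v(\eps,\cdot))-y^\kappa-\rho(\kappa)-\eps-L\mu_T(q_\eps).$$
Let $\kappa\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
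Proposition~\ref{limit} below provides $Q^*\in\cQ$ and $v^*\in\cV$ with $\sup_\tau E_{Q^*}[\Phi_\tau]\le D(v^*)$. Using Proposition~\ref{hedge}, and taking expectations in the definition of $\underline\pi$, we get
$$D(v^*)\le\sup_{v\in\cV}D(v)\le\underline\pi(\Phi)\le\sup_\tau\inf_QE_Q[\Phi_\tau]\le\inf_Q\sup_\tau E_Q[\Phi_\tau]\le\sup_\tau E_{Q^*}[\Phi_\tau]\le D(v^*).$$
So all these quantities are equal. The second claim of Proposition~\ref{hedge} gives \eqref{saddle} and the attainment of the supremum over $\tau$.
\end{proof}

\subsection{The role of convexity}
In the counterexample of \cite{BHZ} only one European option is traded. The following two-period example shows that, without convexity, the exchange can fail even when all marginals are known.

\begin{example}
Let $S_0=4$, let $S_1$ be uniform on $\{3,4,5\}$, and let $S_2$ take the values $1,3,5,7$ with probabilities $(2,9,12,1)/24$. The corresponding payoffs are $-1$ at time $0$, $(-1,2,-2)$ at time $1$, and $(8,0,0,-24)$ at time $2$.

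For a calibrated martingale, let $u_x$ and $z_x$ be $24$ times the probabilities of $(S_1,S_2)=(x,1)$ and $(x,7)$. The continuation value at $S_1=x$ is $c_x=u_x-3z_x$. The martingale property gives $u_3\ge2z_3$, so $c_3+c_5/3\ge-z_3-z_5\ge-1$. Hence every model price is at least $\frac13(c_3+2+\frac13c_5-\frac43)\ge-\frac19$.

On the other hand, the joint laws
$$\frac1{24}\begin{pmatrix}2&5&0&1\\0&4&4&0\\0&0&8&0\end{pmatrix},\qquad\frac1{24}\begin{pmatrix}0&8&0&0\\2&0&6&0\\0&1&6&1\end{pmatrix}$$
define calibrated martingales, with $c=(-1,0,0)$ and $c=(0,2,-3)$ respectively. A rule that has exercised by time $1$ when $S_1=5$ earns at most $-\frac13$ in the first model. Any other rule earns at most $-\frac13$ in the second.
\end{example}

\section{Approximating the sub-hedging price by discretizing the market}

In this section we construct $Q^*$ and $v^*$ as limits of solutions of a lattice problem. The main step is Proposition~\ref{pure}.

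\subsection{Notation}
We suppress the dependence on the large integer $n$ where possible.
\begin{itemize}
\item $h=T/n$, and $\delta>0$ is defined by $c:=e^\delta-2+e^{-\delta}=2h\|\os\|^2$.
\item Time runs over $\{0,h,\dots,T\}$ and prices over $\mathbb X=\{s_0e^{i\delta}:i\in\mathbb Z\}$. Functions on $\mathbb X$ are identified with their linear interpolations, and $u'_\pm(x)$ are the slopes on the two sides of $x$.
\item The second difference is
\begin{equation}\label{delta}
\Delta u(x):=\frac1c\left(\frac{u(xe^\delta)+e^\delta u(xe^{-\delta})}{1+e^\delta}-u(x)\right)=\frac{x}{2\sinh\delta}\big(u'_+(x)-u'_-(x)\big).
\end{equation}
\item For $a:\mathbb X\to[0,c/h]$, put $P^au:=u+ha\Delta u$. This is a nearest-neighbor martingale kernel, and $P^a(x^2)=(1+ha)x^2$.
\end{itemize}

\begin{lemma}\label{convex}
If $u\in\cC$ and $a:\mathbb X\to[0,c/h]$, then $P^au\in\cC$ and $P^au\ge u$.
\end{lemma}
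\begin{proof}
Let $\gamma=\Delta u\ge0$. Clearly $P^au\ge u$, and
$$\Delta P^au=\gamma+h\Delta(a\gamma)\ge(1-ha/c)\gamma\ge0.$$
By \eqref{delta}, the slope of $P^au$ on $[x,xe^\delta]$ is
$$u'_+(x)+\frac{ha(xe^\delta)}{c}\frac{e^\delta}{1+e^\delta}\big(u'_+(xe^\delta)-u'_+(x)\big)-\frac{ha(x)}{c}\frac1{1+e^\delta}\big(u'_+(x)-u'_-(x)\big).$$
This is a convex combination of slopes of $u$.
\end{proof}

\subsection{Discretized market}
The next lemma provides consistent European prices on the lattice. Its proof is in Appendix~\ref{appA}.

\begin{lemma}\label{consist}
For large $n$ there are probability measures $m_t$ on $\mathbb X$ and functions $\hat a_t:\mathbb X\to[0,c/h]$ such that $m_{t+h}=m_tP^{\hat a_t}$. As $n\to\infty$:
\begin{itemize}
\item[(i)] $m_t\to\mu_s$ weakly whenever $t\to s$, and the fourth moment of $m_0$ stays bounded;
\item[(ii)] $m_t(\{x\})/(x\delta)-p(t,x)\to0$ and $\hat a_t(x)-\hs^2(t,x)\to0$, locally uniformly on $\Sigma$.
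\end{itemize}
\end{lemma}

Define
$$\ua_t:=\us^2(t,\cdot)\wedge\hat a_t,\qquad\oa_t:=\os^2(t,\cdot)\vee\hat a_t,\qquad w_t:=\frac{\oa_t-\hat a_t}{\oa_t-\ua_t}.$$
These converge locally uniformly on $\Sigma$ to $\us^2$, $\os^2$ and $w$. Let $\cM^n$ be the set of laws of lattice processes with $S_0\sim m_0$ whose step at time $t$ follows $P^a$, for some $a\in[\ua_t(S_t),\oa_t(S_t)]$ that may depend on the past. This set is convex and weakly compact. The subset $\cQ^n$ of laws with marginals $(m_t)$ is nonempty by Lemma~\ref{consist}. Put
$$V^n:=\inf_{Q\in\cQ^n}\sup_\tau E_Q[\Phi_\tau],$$
where $\tau$ runs over the lattice stopping times.

Given functions $a_t$ on $\mathbb X$ with $\ua_t\le a_t\le\oa_t$, define
\begin{equation}\label{snell}
v_T=\Phi(T,\cdot),\qquad v_t=\Phi(t,\cdot)\vee P^{a_t}v_{t+h},
\end{equation}
and
\begin{equation}\label{Dn}
D^n(a):=m_0(v_0)-h\sum_{t<T}m_t\big(w_t(a_t-\ua_t)\Delta v_{t+h}\big).
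\end{equation}
By Lemma~\ref{convex}, $v_t\in\cC$ and $v_t\ge v_{t+h}$. In particular, all terms of the sum in \eqref{Dn} are nonnegative.

\subsection{From many options to one}

\begin{proposition}\label{pure}
We have $\sup_aD^n(a)\ge V^n$.
\end{proposition}
\begin{proof}
\textbf{Step 1}: Fix $\eps>0$. For $Q\in\cM^n$, consider
$$E_Q[\Phi_\tau]+\sum_t\big(E_Q[f_t(S_t)]-m_t(f_t)\big),$$
where the $f_t$ are bounded. The supremum over $(f_t)$ is infinite unless $Q\in\cQ^n$. The expression is affine and continuous in $Q$, because the path space is countable and $S_t\le e^{n\delta}S_0$. We apply the minimax theorem \cite{Sion}, with the maximizer choosing $(f_t)$ and a finite mixture of stopping times. Since $E_Q[\Phi_\tau]$ is bounded uniformly in $(Q,\tau)$, the weights of the mixture can be taken rational. We thus obtain $N\in\mathbb N$, stopping times $\tau_1,\dots,\tau_N$ and bounded functions $f_t$ such that
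\begin{equation}\label{many}
E_Q\Big[\sum_{j=1}^N\Phi_{\tau_j}+\sum_tf_t(S_t)\Big]-\sum_tm_t(f_t)\ge N(V^n-\eps),\qquad\forall Q\in\cM^n.
\end{equation}

\textbf{Step 2}: Let $G_t(\gamma):=\min\{\ua_t\gamma,\oa_t\gamma\}$. For $j=0,\dots,N$ define $U_T^j:=f_T+j\Phi(T,\cdot)$ and
$$W_t^j:=f_t+U_{t+h}^j+hG_t(\Delta U_{t+h}^j),\qquad U_t^j:=\max_{0\le i\le j}\big\{(j-i)\Phi(t,\cdot)+W_t^i\big\}.$$
Let $N_t:=\#\{j:\tau_j>t\}$, with $N_{-h}=N$. Take the model $Q\in\cM^n$ which at time $t$ uses the endpoint of the band that attains $G_t(\Delta U^{N_t}_{t+h})$ at $S_t$. For $t<T$ we have
$$U_t^{N_{t-h}}(S_t)\ge(N_{t-h}-N_t)\Phi(t,S_t)+f_t(S_t)+E_Q\big[U_{t+h}^{N_t}(S_{t+h})\,\big|\,\mathcal F_t\big].$$
Taking expectations, summing, and using \eqref{many}, we get
\begin{equation}\label{UN}
m_0(U_0^N)-\sum_tm_t(f_t)\ge N(V^n-\eps).
\end{equation}

\textbf{Step 3}: Let $v_t^j:=U_t^j-U_t^{j-1}$ for $j=1,\dots,N$. We show by backward induction that $v_t^j$ is nonincreasing in $j$, and that $v^j$ solves \eqref{snell} for some $a^j$ in the band. At $T$ we have $v_T^j=\Phi(T,\cdot)$. Assume the claim at $t+h$, and put $\Gamma^j:=\Delta U^j_{t+h}$. The slopes of $G_t$ lie in $[\ua_t,\oa_t]$, so there is $a_t^j$ in the band with
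\begin{equation}\label{linear}
G_t(\Gamma^j)-G_t(\Gamma^{j-1})=a_t^j\,\Delta v_{t+h}^j.
\end{equation}
Hence $W_t^j-W_t^{j-1}=P^{a_t^j}v^j_{t+h}$.

The map $u\mapsto u+hG_t(\Delta u)$ is the minimum of two positive linear operators, so it is monotone and concave. By the induction hypothesis $U^j_{t+h}$ is concave in $j$, and therefore so is $W_t^j$. Its increments being nonincreasing, we obtain
$$U_t^j=W_t^0+\sum_{i=1}^j\Phi(t,\cdot)\vee(W_t^i-W_t^{i-1}).$$
Thus $v_t^j=\Phi(t,\cdot)\vee P^{a_t^j}v_{t+h}^j$, and this is nonincreasing in $j$.

\textbf{Step 4}: By \eqref{linear}, the costs in \eqref{Dn} telescope in $j$:
$$\sum_{j=1}^N(a_t^j-\ua_t)\Delta v_{t+h}^j=\big(G_t(\Gamma^N)-\ua_t\Gamma^N\big)-\big(G_t(\Gamma^0)-\ua_t\Gamma^0\big)\le\ua_t\Gamma^0-G_t(\Gamma^0).$$
Since $\hat a_t=w_t\ua_t+(1-w_t)\oa_t$ and $\oa_t\Gamma^0\ge G_t(\Gamma^0)$, we have
$$w_t\big(\ua_t\Gamma^0-G_t(\Gamma^0)\big)\le\hat a_t\Gamma^0-G_t(\Gamma^0).$$
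From $m_{t+h}=m_tP^{\hat a_t}$ and $U_t^0=W_t^0$ we get
$$h\,m_t\big(\hat a_t\Gamma^0-G_t(\Gamma^0)\big)=m_{t+h}(U_{t+h}^0)-m_t(U_t^0)+m_t(f_t).$$
Summing over $t<T$ and using $U_T^0=f_T$, the total cost of the $N$ strategies is at most $\sum_tm_t(f_t)-m_0(U_0^0)$. As $\sum_jv_0^j=U_0^N-U_0^0$, it follows from \eqref{UN} that
$$\sum_{j=1}^ND^n(a^j)\ge m_0(U_0^N)-\sum_tm_t(f_t)\ge N(V^n-\eps).$$
Hence $D^n(a^j)\ge V^n-\eps$ for some $j$.
\end{proof}

\subsection{Convergence}
The limit on the side of the models is a standard weak convergence argument, which we give in Appendix~\ref{appB}.

\begin{lemma}\label{lsc}
Let $Q^n\in\cQ^n$. Every subsequence has a further subsequence along which $Q^n$ converges to some $Q^*\in\cQ$ and $\sup_{\tau\in\cT}E_{Q^*}[\Phi_\tau]\le\liminf\sup_\tau E_{Q^n}[\Phi_\tau]$.
\end{lemma}

\begin{proposition}\label{limit}
Every subsequence has a further subsequence along which, for some $Q^*\in\cQ$ and $v\in\cV$,
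$$\sup_{\tau\in\cT}E_{Q^*}[\Phi_\tau]\le\liminf V^n\le\limsup V^n\le D(v).$$
\end{proposition}
\begin{proof}
The first inequality is Lemma~\ref{lsc}, applied to $1/n$-optimal models. For the last one, use Proposition~\ref{pure} to choose $a=a^n$ with $D^n(a)\ge V^n-1/n$. Let $v^n$ solve \eqref{snell}, and interpolate it linearly in time. On the lattice we have $\Phi\le v^n\le\bar\Phi$, because $P^a$ preserves affine functions.

Fix lattice times $s<t$. Run the chain with kernels $P^a$ from $(s,x)$ until $v^n=\Phi$ or until time $t$. Then $v^n$ is a martingale along the chain, and the displacement has second moment at most $Lx^2(t-s)$. Since $v^n$ and $\Phi$ are Lipschitz in $x$ and $\Phi(t,x)\le v_t^n(x)$, we get
$$0\le v_s^n(x)-v_t^n(x)\le Lx\sqrt{t-s}+\max_{s\le s'\le t}|\Phi(s',x)-\Phi(t,x)|.$$
By the Arzel\`a--Ascoli theorem, a subsequence of $v^n$ converges locally uniformly to some $v\in\cV_0$. Also $m_0(v_0^n)\to v(0,s_0)$.

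Consider the two nonnegative measures that put the masses
$$x\delta\,(v_t^n-v_{t+h}^n)(x)\qquad\text{and}\qquad hx\delta\,\Delta v_{t+h}^n(x)$$
at the lattice points $(t,x)$. By \eqref{delta} and summation by parts, they converge vaguely on $\Sigma$ to $-\partial_tv$ and $\frac12x^2\partial_{xx}v$. On a compact subset of $O_v$ we have $v^n>\Phi$ for large $n$, so that $v_t^n-v_{t+h}^n=ha_t\Delta v_{t+h}^n$ there. Consequently the nonnegative measures with masses
$$hx\delta\,(a_t-\ua_t)\Delta v_{t+h}^n\qquad\text{and}\qquad hx\delta\,(\oa_t-a_t)\Delta v_{t+h}^n$$
converge vaguely on $O_v$ to $\lambda_v$ and $\eta_v$. This shows that $v\in\cV$.

Let $\chi\in C_c(O_v)$ with $0\le\chi\le1$. The terms of the sum in \eqref{Dn} are nonnegative, so Lemma~\ref{consist}(ii) gives
$$\limsup D^n(a^n)\le v(0,s_0)-\int\chi wp\,d\lambda_v.$$
Letting $\chi$ increase to $1$ on $O_v$ finishes the proof.
\end{proof}

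This completes the proof of Theorem~\ref{main}. It also shows that $V^n\to\underline\pi(\Phi)$.

\section{Comparison with other classes of models}

\subsection{Unbounded volatility and jumps}
Let $\cQ_\infty$ be the class of all c\`adl\`ag martingales with marginals $(\mu_t)$, each on its own filtered space satisfying the usual conditions. Define the model-free lower bound
$$V_\infty:=\inf_{Q\in\cQ_\infty}\sup_\tau E_Q[\Phi_\tau],$$
where $\tau$ is any stopping time of the model. Let $\cT_e$ be the set of rules that exercise at the first entrance of $(t,S_t)$ into a given closed set. For $M>\|\hs\|$, let $\underline\pi_M(\Phi)$ be the sub-hedging price for the band $[0,M]$.

\begin{theorem}\label{free}
We have
\begin{equation}\label{freeformula}
V_\infty=\sup_{\tau\in\cT_e}\inf_{Q\in\cQ_\infty}E_Q[\Phi_\tau]=\sup_{v\in\cV_0}D_\infty(v),\qquad D_\infty(v):=v(0,s_0)+\int_{O_v}p\,d(\partial_tv).
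\end{equation}
Furthermore,
\begin{equation}\label{rate}
0\le\underline\pi_M(\Phi)-V_\infty\le\frac{\|\hs\|^2}{M^2}\big(\bar\Phi(s_0)-\Phi(0,s_0)\big).
\end{equation}
In particular, $V_\infty$ is also the infimum of the American price over the calibrated models with continuous paths and bounded volatility.
\end{theorem}
\begin{proof}
Let $v\in\cV_0$, and take $\tau^\eps\in\cT_e$ and $\chi$ as in the proof of Proposition~\ref{hedge}. Put $v^\kappa(t,x):=\kappa^{-1}\int_t^{t+\kappa}v(s\wedge T,x)\,ds$. This function is convex in $x$ and $C^1$ in $t$, with $\partial_tv^\kappa\le0$. By Jensen's inequality along partitions of vanishing mesh, $v^\kappa(t,S_t)-\int_0^t\partial_tv^\kappa ds$ is a submartingale in every model of $\cQ_\infty$. Optional stopping gives
$$E_Q[v^\kappa(\tau^\eps,S_{\tau^\eps})]\ge\mu_\eps(v^\kappa(\eps,\cdot))+\iint\chi p\,\partial_tv^\kappa.$$
Letting $\kappa\to0$ and using \eqref{exit}, we obtain
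$$E_Q[\Phi_{\tau^\eps}]\ge D_\infty(v)+\mu_\eps(v(\eps,\cdot))-v(0,s_0)-\eps-L\mu_T(q_\eps).$$
The error terms do not depend on $Q$ and vanish as $\eps\to0$. Thus the three quantities in \eqref{freeformula} are in nonincreasing order.

Next, $V_\infty\le\underline\pi_M(\Phi)$ by Theorem~\ref{main}. (Augmenting the filtration does not change the price in a model, since stopping times can be approximated from above.) Let $v$ be optimal for the band $[0,M]$, and put $\theta=\|\hs\|^2/M^2$. For this band $\lambda_v=-\partial_tv$ and $w\ge1-\theta$. Therefore
$$\underline\pi_M(\Phi)=D(v)\le(1-\theta)D_\infty(v)+\theta\bar\Phi(s_0).$$
Since $D_\infty(v)\le V_\infty$ and $\Phi(0,s_0)\le V_\infty$, this gives \eqref{rate}. Letting $M\to\infty$ gives $V_\infty\le\sup_{\cV_0}D_\infty$.
\end{proof}

We do not claim that the suprema in \eqref{freeformula} are attained.

\subsection{The local volatility model}
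In this subsection $(\mu_t)$ are the marginals of the law $\hat Q$ of $dS_t=\hs(t,S_t)S_t\,dW_t$, where $(t,y)\mapsto\hs(t,e^y)$ is H\"older continuous, bounded and bounded away from zero. We use the classical facts that this diffusion has full support, and that it has continuous, strictly positive transition densities, also when killed on leaving a bounded interval (see e.g.\ \cite{Friedman,SV}).

\begin{theorem}\label{lv}
Let $\Phi$ be the put with $r>0$, and assume $\us<\hs<\os$ pointwise. If the local volatility price $\hat V:=\sup_\tau E_{\hat Q}[\Phi_\tau]$ exceeds the intrinsic value $(K-s_0)^+$, then $\underline\pi(\Phi)<\hat V$.
\end{theorem}
\begin{proof}
Suppose that $\underline\pi(\Phi)=\hat V$, and let $v$ maximize $D$. By \eqref{saddle}, $\tau_v$ is optimal under $\hat Q$ and $E_{\hat Q}[\Phi_{\tau_v}]=D(v)$. In particular $v(0,s_0)>\Phi(0,s_0)$. Since $v+x$ is nondecreasing in $x$, there are $t_1\in(0,T)$ and $x_1\in(0,s_0)$ such that $v>K_t-x$ on
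$$\mathcal U:=\big([0,t_1)\times(x_1,\infty)\big)\cup\big([0,T)\times(K,\infty)\big).$$

We claim that $v(t,x)>0$ for $t<T$. Otherwise, by monotonicity, $v(t',\cdot)$ vanishes on a half-line for some $t'\in(0,T)$. With positive probability the path stays in $\mathcal U$ up to time $t'$ and ends in that half-line. On this event $\tau_v<T$ and $\Phi_{\tau_v}=0$. Waiting until $T$ whenever $\Phi_{\tau_v}=0$ would then be strictly better, which contradicts optimality. The claim follows, and hence $v>\Phi$ on $\mathcal U$.

Exercising at $T/2$ when $S_{T/2}<K_{T/2}-K_T$ is strictly better than always waiting until $T$. So $\hat Q(t_2<\tau_v\le t_3)>0$ for some $0<t_2<t_3<T$. Let $B$ be a compact rectangle in $(t_3,T)\times(K,\infty)$. For all small $\eps$, the measures
$$\hat Q(t<\tau^\eps,\ S_t\in dx)\,dt\qquad\text{and}\qquad\hat Q(t>\tau^\eps,\ S_t\in dx)\,dt$$
have densities bounded below on $B$ by a positive constant that does not depend on $\eps$. For the first one, consider the paths that stay in a fixed compact subset of $\mathcal U$, and use the killed transition density. For the second one, use $\{t_2<\tau_v\le t_3\}\subset\{\tau^\eps\le t_3\}$ and the Markov property at $t_3$.

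Under $\hat Q$ we have $\alpha_t=w(t,S_t)$, and $w$ is bounded away from $0$ and $1$ on $B$. Hence there is $c_0>0$ such that, for all small $\eps$,
$$\limsup_{\kappa\to0}E_{\hat Q}[R^\kappa]\ge c_0(\lambda_v+\eta_v)(\operatorname{int}B).$$
Letting $\eps\to0$ in \eqref{slack}, we find that $\lambda_v=\eta_v=0$ on $(t_3,T)\times(K,\infty)$. Then $\partial_{xx}v=0$ and $\partial_tv=0$ on this set, so $v=\Phi(T,\cdot)=0$ there. This contradicts the claim above.
\end{proof}

\subsection{The Black--Scholes surface}
Let $s_0=1$ and $\hs\equiv\sigma$. We write $\mathcal N$ and $\varphi$ for the standard normal distribution function and density, and put
$$\mathcal R(z):=\frac{\mathcal N(z)}{\varphi(z)}=\int_0^\infty e^{zu-u^2/2}\,du.$$

\begin{theorem}\label{bs}
Let $\Phi$ be the put with $K\le1$. Assume that $\sigma^2T\le1$, $0<rT\le1/15$ and $4r\sqrt T\,\mathcal R(\sigma\sqrt T/2)\le\sigma$. Then the lowest early exercise premium satisfies
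$$0\le V_\infty-\mu_T(\Phi(T,\cdot))\le rKT\,\mathcal N\left(\frac{\log(rT)+\sigma^2T/2}{\sigma\sqrt T}\right).$$
\end{theorem}
\begin{proof}
The lower bound is clear. Let $v\in\cV_0$ and $A:=\partial_tC=\frac12\sigma^2x^2p$. Integration by parts gives
$$\mu_T(\Phi(T,\cdot))-v(0,1)=\int_\Sigma p\,d(\partial_tv)+\int_\Sigma A\,d(\partial_{xx}v).$$
(Apply the product rule on $[\eps,T]$ to the time average $v^\kappa$ from the proof of Theorem~\ref{free}. Then let $\kappa\to0$, using the decay of $p$, and let $\eps\to0$.) For fixed $x$, the function $v-\Phi$ is continuous and of finite variation in $t$, so its derivative does not charge its zero set. Thus $\partial_tv=\partial_t\Phi$ outside $O_v$, and
$$D_\infty(v)=\mu_T(\Phi(T,\cdot))+\int_0^TI_t\,dt,\qquad I_t:=rK_t\,\mu_t((0,b])-\int A(t,k)\,\nu(dk).$$
Here $\nu=\partial_{xx}v(t,\cdot)$, and $(0,b]$ is the possibly empty set on which $v(t,x)=K_t-x$. If $b\le rT$, then $I_t\le rK\mu_t((0,rT])$, which is increasing in $t$. By Theorem~\ref{free}, it therefore suffices to show that $I_t\le0$ when $b>rT$.

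In this case $b\le K_t<1$, the measure $\nu$ is carried by $[b,\infty)$, and $v(t,x)=K_t-x+\int(x-k)^+\nu(dk)$. Since $v\ge0$ is nonincreasing in $x$, $\nu$ is a probability measure with mean at most $K_t\le1$. Markov's inequality gives $\nu([b,1/b])\ge1/(1+b)$.

Put $s=\sigma\sqrt t$ and $z=(\log b+s^2/2)/s$. We have
$$A(t,k)=\frac{\sigma}{2\sqrt t}\,\varphi\Big(\frac{\log k-s^2/2}{s}\Big)\ge A(t,b)=\frac{\sigma}{2\sqrt t}\,b\,\varphi(z),\qquad k\in[b,1/b].$$
Since $\mu_t((0,b])=\mathcal N(z)$, it follows that $I_t\le0$ whenever
\begin{equation}\label{mills}
2r\sqrt t\;\mathcal R(z)\,(1+1/b)\le\sigma.
\end{equation}
As $1/b=e^{-sz+s^2/2}$, the left-hand side is a mixture of exponentials in $z$, and so it is convex in $z$. It is enough to check \eqref{mills} at $b=1$ and at $b=rT$. At $b=1$ it follows from our last assumption. At $b=rT$ we have $z<0$ and $\mathcal R(z)\le1/|z|$, so the left-hand side is at most
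$$\sigma\,\frac{2rT+2}{\log(1/(rT))-1/2}\le\sigma.\qedhere$$
\end{proof}

\begin{example}
Take $K=T=1$, $r=0.05$ and $\sigma=0.3$. Then $4r\mathcal R(0.15)<0.29$, so Theorem~\ref{bs} applies. It bounds the lowest premium by $0.05\,\mathcal N(-9.83)<10^{-23}$. By Theorem~\ref{free}, there is a continuous model with bounded volatility which has exactly the Black--Scholes European prices, and in which the early exercise premium is below $10^{-23}$.

In the Black--Scholes model itself the premium exceeds $10^{-3}$. Indeed, the event $\{S_{1/2}\le0.7\}$ has probability above $0.057$. On it, exercising at time $1/2$ rather than holding to maturity gains $K_{1/2}-K_1$ less the value of the call with strike $K_1$, which is more than $0.018$.
\end{example}

\appendix

\section{Proof of Lemma~\ref{consist}}\label{appA}
We first smooth the marginals. Let $\eps=\sqrt\delta$, let $\xi$ have the logistic distribution, and put $Z=e^{\eps\xi}/E[e^{\eps\xi}]$. The density $k_\eps$ of $\log Z$ satisfies $|k_\eps'|\le Lk_\eps/\eps$ and $|k_\eps''|\le Lk_\eps/\eps^2$. Let $\mu_t^*$ be the law of $XZ$, where $X\sim\mu_t$ is independent of $Z$. Its call prices are $C_*(t,x)=E[ZC(t,x/Z)]$. By \eqref{dupire}, $\partial_tC_*=\frac12\sigma_*^2x^2p_*$, where the density $p_*$ and the function $\sigma_*$ are given by
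$$x\,p_*(t,x)=\int k_\eps(\log(x/y))\,\mu_t(dy),\qquad x\,\sigma_*^2p_*(t,x)=\int k_\eps(\log(x/y))\,\hs^2(t,y)\,\mu_t(dy).$$
Hence $\sigma_*\le\|\os\|$. As $k_\eps$ is an approximate identity with exponential tails, $p_*\to p$ and $\sigma_*\to\hs$ locally uniformly on $\Sigma$.

The bound on $k_\eps'$ gives $|x\,\partial_x\log p_*|\le L/\eps$. For $g(y)=k_\eps(\log(x/y))$ we have $|y^2g''|\le Lg/\eps^2$, and \eqref{dupire} gives $\frac d{dt}\mu_t(g)=\mu_t(\frac12\hs^2y^2g'')$. Thus $|\partial_t\log p_*|\le L/\eps^2$. Since $\delta/\eps\to0$ and $h/\eps^2\to0$, the function $p_*$ varies by a factor $1+o(1)$ over a lattice cell, uniformly over all cells.

Define $m_t(u):=\mu_t^*(u)$, where $u$ is extended from $\mathbb X$ by linear interpolation. Then (i) holds, and
$$m_t(\{x\})=(1+o(1))\,x\sinh\delta\;p_*(t,x)$$
uniformly in $(t,x)$. For finitely supported $u$, we get from \eqref{delta} that
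$$m_{t+h}(u)-m_t(u)=\sum_{x\in\mathbb X}\big(u'_+(x)-u'_-(x)\big)\big(C_*(t+h,x)-C_*(t,x)\big)=h\,m_t(\hat a_t\Delta u),$$
where
$$\hat a_t(x):=\frac{2\sinh\delta\,\big(C_*(t+h,x)-C_*(t,x)\big)}{x\,h\,m_t(\{x\})}=(1+o(1))\,\frac1h\int_t^{t+h}\sigma_*^2(s,x)\,ds$$
uniformly. So $0\le\hat a_t\le2\|\os\|^2=c/h$ for large $n$, we have $m_{t+h}=m_tP^{\hat a_t}$, and (ii) holds.\qed

\section{Proof of Lemma~\ref{lsc}}\label{appB}
Interpolate the paths linearly. Under $Q^n$ the increments of $\log S$ are bounded by $\delta=O(\sqrt h)$ and have conditional mean $O(h)$. So the laws are tight on $C([0,T];(0,\infty))$. By Lemma~\ref{consist}(i) and Doob's inequality, $E_{Q^n}[\sup_tS_t^4]$ is bounded.

Let $Q^*$ be a limit point. It has the marginals $(\mu_t)$, and $S$ is a $Q^*$-martingale. Under $Q^n$, the process $S_t^2-h\sum_{s<t}\oa_s(S_s)S_s^2$ is a supermartingale, and the same process with $\ua$ is a submartingale. The coefficients are bounded and converge locally uniformly on $\Sigma$, so these properties pass to the limit. Thus $\int_0^t\os^2S^2ds-\langle S\rangle_t$ and $\langle S\rangle_t-\int_0^t\us^2S^2ds$ are continuous $Q^*$-submartingales of finite variation, and hence are nondecreasing. This shows that $Q^*\in\cQ$.

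The inequality is the usual lower semicontinuity of optimal stopping values (cf.\ \cite{Elton}). Under $Q^*$, the payoff of any $\tau\in\cT$ can be approximated in $L^1$ by that of a stopping time with finitely many values $t_1<\dots<t_k=T$. Approximating the indicators of $\{\tau=t_i\}$ in $L^1(Q^*)$, we see that its expectation can in turn be approximated by
$$E_{Q^*}\Big[\sum_{i=1}^k\Phi(t_i,S_{t_i})\,\theta_i\prod_{j<i}(1-\theta_j)\Big].$$
Here $\theta_i$ is a continuous $[0,1]$-valued function of the path up to $t_i$, and $\theta_k=1$. This expectation is the limit of the same expectations under $Q^n$.

Under $Q^n$, the value of $\theta_i$ is known at the first lattice time not before $t_i$, and postponing the exercise to that time changes the expectation by $o(1)$. The result is the expected payoff of a randomized lattice stopping time, which is at most $\sup_\tau E_{Q^n}[\Phi_\tau]$.\qed

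\end{document}
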